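\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Iterated Higher Order Tur\'an Inequalities for the\\[5pt] Distinct Partition Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Dong and Ji proved that the number $q(n)$ of partitions into distinct parts is log-concave for $n\ge33$ and satisfies the higher order Tur\'an inequalities for $n\ge121$. We prove that these inequalities can be iterated any number of times and in any order, with a single threshold for all the iterates. The same holds for the Tur\'an inequalities up to any fixed order. We also determine, uniformly in $r$ and $d$, the point $N$ from which the $r$-th iterate of the log-concavity operator on $q(n)$ satisfies the order $d$ Tur\'an inequalities. It is given by $\sqrt N=\frac{3\sqrt3}{4\pi}d(\Lambda+3\log\Lambda+O(1))$, where $\Lambda=\log(3+d^2/2^r)$, and it drops to an absolute constant when $r\ge2\log_2d+O(1)$.

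\section{Introduction}

This paper is concerned with the behavior under iteration of the Tur\'an inequalities for the distinct partition function. Let $\{\alpha(n)\}_{n\ge0}$ be a real sequence, and put $\alpha(-1)=0$. Its Jensen polynomials are
\[
J_\alpha^{d,n}(X)=\sum_{j=0}^d\binom dj\alpha(n+j)X^j .
\]
A polynomial with only real zeros is called hyperbolic, and $\alpha$ satisfies the order $d$ Tur\'an inequality at $n$ when $J^{d,n-1}_\alpha$ is hyperbolic. For $j\ge2$, define the Tur\'an operator $T_j$ by
\[
T_j\alpha(n)=\operatorname{Disc}\big(J_\alpha^{j,n-1}\big)\prod_{i=1}^{j-1}\binom ji^{-2},
\]
where the discriminant is that of a polynomial of formal degree $j$. Writing $\alpha_n=\alpha(n)$, we have
\begin{align*}
T_2\alpha(n)&=\alpha_n^2-\alpha_{n-1}\alpha_{n+1},\\
3T_3\alpha(n)&=4(\alpha_n^2-\alpha_{n-1}\alpha_{n+1})(\alpha_{n+1}^2-\alpha_n\alpha_{n+2})-(\alpha_n\alpha_{n+1}-\alpha_{n-1}\alpha_{n+2})^2 .
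\end{align*}
Thus $\LL:=T_2$ is the usual log-concavity operator, and $T_3\alpha\ge0$ expresses the higher order Tur\'an inequalities.

For the partition function $p(n)$, log-concavity for $n\ge26$ is due to Nicolas \cite{Nic} and to DeSalvo and Pak \cite{DP}, and the higher order Tur\'an inequalities for $n\ge95$ are due to Chen, Jia and Wang \cite{CJW}. Griffin, Ono, Rolen and Zagier \cite{GORZ} proved that $J_p^{d,n}$ is hyperbolic for each $d$ and all large $n$, and Larson and Wagner \cite{LW} showed that $n\ge(3d)^{24d}(50d)^{3d^2}$ suffices. Hou and Zhang \cite{HZ} proved that $\LL^rp$ is eventually positive for each fixed $r$; see Banerjee, Bringmann and Rolen \cite{BBR} for asymptotics of such iterates. Wagner \cite{Wag} considered iterated Tur\'an inequalities of every order. From numerical data he speculated that the threshold for the $r$-th iterate in order $j$ is roughly $\frac6{\pi^2}(jr)^2\log^2(jr)$.

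Let $q(n)$ be the number of partitions of $n$ into distinct parts. Craig and Pun \cite{CP} proved that $J_q^{d,n}$ is hyperbolic for each $d$ and all large $n$. Dong and Ji \cite{DJ} confirmed their conjecture that
\begin{equation}\label{DJ}
T_2q(n)\ge0\quad(n\ge33),\qquad T_3q(n)\ge0\quad(n\ge121).
\end{equation}
Mukherjee, Zhang and Zhong \cite{MZZ} proved that $\LL^2q(n)>0$ for $n\ge273$, and Zheng \cite{Zh} studied the thresholds of orders two and three for regular partitions. In all these results on iterates, the number of iterations is fixed before the threshold is chosen.

We remove this restriction. Fix $k\ge3$, and let $\WW_k$ be the set of all finite compositions of $T_2,\dots,T_k$, including the identity.

\begin{thm}\label{thm1}
There is a constant $n_k$ such that $Wq(n)>0$ for all $W\in\WW_k$ and all $n\ge n_k$. In particular, every sequence $Wq$ is log-concave and satisfies the higher order Tur\'an inequalities for $n\ge n_k$.
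\end{thm}

Since $Wq(n)$ may depend on all of $q(0),\dots,q(n)$, the proof has to control the initial terms, where \eqref{DJ} fails.

We next let the order $d$ grow as well. Let $N(W,d)$ be the least $N\ge0$ such that $J^{d,n}_{Wq}$ is hyperbolic for all $n\ge N$. The degree of $W=T_{j_s}\cdots T_{j_1}$ is
\[
D=\prod_{i=1}^s(2j_i-2),
\]
so that $\LL^r$ has degree $2^r$. Put
\[
\Lambda=\log\left(3+\frac{d^2}{D}\right).
\]

\begin{thm}\label{thm2}
There is a constant $C_k$ such that for all $W\in\WW_k$ and $d\ge2$,
\[
\sqrt{N(W,d)}\le\frac{3\sqrt3}{4\pi}\,d\,(\Lambda+3\log\Lambda+C_k).
\]
Moreover, $N(W,d)\le C_k$ whenever $D\ge C_kd^2$.
\end{thm}

For the iterates of $\LL$, both main terms are exact.

\begin{thm}\label{thm3}
Uniformly for $r\ge0$ and $d\ge2$, with $\Lambda=\log(3+d^2/2^r)$,
\[
\sqrt{N(\LL^r,d)}=\frac{3\sqrt3}{4\pi}\,d\,\big(\Lambda+3\log\Lambda+O(1)\big).
\]
\end{thm}

So for large $d$, iteration lowers the threshold. The following consequences are immediate.

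\begin{cor}
As $d\to\infty$, we have $\sup_{W\in\WW_k}N(W,d)\sim\frac{27}{4\pi^2}d^2\log^2d$. If $r/\log_2d\to\rho$ with $0\le\rho<2$, then
\[
N(\LL^r,d)\sim\frac{27(2-\rho)^2}{16\pi^2}\,d^2\log^2d .
\]
Finally, there is an absolute constant $C$ such that $N(\LL^r,d)\ge d^2$ for $r\le2\log_2d-C$, while $N(\LL^r,d)\le C$ for $r\ge2\log_2d+C$.
\end{cor}

In Section 2, we estimate $Wq$ near $n$ when $D\le n^2$. Section 3 deals with larger degrees and proves Theorem \ref{thm1}. Section 4 gives two criteria for hyperbolicity, from which Theorems \ref{thm2} and \ref{thm3} are derived in Section 5 together with a lower bound. Section 6 lists what remains open. Constants depend at most on $k$ unless stated otherwise.

\section{Estimates for the iterated sequences}

Let
\[
\nu(z)=\frac{\pi\sqrt{24z+1}}{6\sqrt2},\qquad M(z)=\frac{\sqrt2\pi^2}{12\nu(z)}I_1(\nu(z)),\qquad\kappa=\frac\pi{4\sqrt3},
\]
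where $I_1$ is the modified Bessel function. The function $M$ is entire. Dong and Ji \cite[Section 3]{DJ} deduced from a theorem of Chern that
\[
q(n)=\frac{\sqrt2\pi^2}{12\nu(n)}\sum_{\substack{1\le l\le\nu(n)\\ l\text{ odd}}}\frac{\hat A_l(n)}{l}\,I_1\!\left(\frac{\nu(n)}l\right)+O(1),\qquad|\hat A_l(n)|\le l .
\]
Here $\hat A_1(n)=1$, and the Dedekind sums $s(1,3)=-s(2,3)=1/18$ give $\hat A_3(n)=2\cos(2\pi n/3-\pi/9)$. Since $I_1(s)\sim e^s/\sqrt{2\pi s}$ for $|\arg s|\le\pi/4$, it follows that
\begin{equation}\label{eta0}
\log\frac{q(n)}{M(n)}=\left(\frac2{\sqrt3}\cos\Big(\frac{2\pi n}3-\frac\pi9\Big)+o(1)\right)e^{-2\nu(n)/3}.
\end{equation}
The same asymptotic formula for $I_1$ and Cauchy's estimate give, for large $n$ and $|z-n|\le n/2$,
\begin{equation}\label{f0}
\log M(z)=\nu(z)+O(\log n),\qquad(\log M)''(z)=-\kappa z^{-3/2}(1+o(1)).
\end{equation}

The operators $T_j$ act on functions of a complex variable by the same formulas as on sequences. We write $\Delta$ for the forward difference and $\nabla^2f(z)=f(z+1)-2f(z)+f(z-1)$. A \emph{majorant} of $\alpha$ will always mean a positive log-concave sequence $\Phi$ with $|\alpha(n)|\le\Phi(n)$ for all $n\ge0$.

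\begin{lem}\label{structure}
Let $Q(n)=\alpha(n-1)\alpha(n+1)/\alpha(n)^2$. There is a real polynomial $P_j$ with constant term $1$ such that
\begin{equation}\label{TP}
T_j\alpha(n)=\big(\alpha(n)\cdots\alpha(n+j-2)\big)^2P_j\big(Q(n),\dots,Q(n+j-2)\big).
\end{equation}
There is a constant $A$ such that, if $\Phi$ is a majorant of $\alpha$ and $j\le k$, then
\begin{equation}\label{maj}
\Phi^*(n)=A\big(\Phi(n)\cdots\Phi(n+j-2)\big)^2
\end{equation}
is a majorant of $T_j\alpha$.
\end{lem}

\begin{proof}
The discriminant of $\sum_{i\le j}c_iX^i$ is homogeneous of degree $2j-2$ and isobaric of weight $j(j-1)$. So its quotient by $(c_1\cdots c_{j-1})^2$ is a Laurent polynomial in the numbers $c_{i-1}c_{i+1}/c_i^2$. When these all tend to $0$, the zeros are asymptotic to $-c_{i-1}/c_i$, and the quotient tends to $1$. Hence no negative exponents occur, which proves \eqref{TP}.

For \eqref{maj}, bound each monomial of $T_j\alpha(n)$ by its value at $\Phi$, with $\Phi(-1)=0$, and note that the quotients $Q$ formed from $\Phi$ are at most $1$.
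\end{proof}

We shall use Laguerre's theorem that for $\lambda\ge0$ the map $\sum c_iX^i\mapsto\sum e^{-\lambda i^2}c_iX^i$ preserves hyperbolicity of real polynomials; see \cite{CC2}. Put $p_j(\tau)=P_j(e^{-\tau},\dots,e^{-\tau})$.

\begin{lem}\label{local}
Let $2\le j\le k$. For $\tau>0$ we have $p_j(\tau)\asymp\min(1,\tau)^{j(j-1)/2}$. Moreover, there is $\varepsilon_0>0$ with the following property. If $f$ is analytic and $|f''+\tau|\le\varepsilon_0\tau$ in the disc $|z-z_0|\le2k+\tau^{-1/2}$, then $Q=\exp(\nabla^2f)$ satisfies
\[
\left|\frac{P_j(Q(z_0),\dots,Q(z_0+j-2))}{p_j(\tau)}-1\right|\le\frac12 .
\]
\end{lem}

\begin{proof}
We first show that $p_j(\tau)>0$. The polynomials $R_m(x)=\sum_i\binom mie^{-\tau i^2/2}x^{m-i}$ are hyperbolic by Laguerre's theorem, and $R_{m+1}'=(m+1)R_m$. By Rolle's theorem, a multiple zero $x_0$ of $R_j$ would be a zero of $R_m$ for every $m\ge j$. Then
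\[
\sum_mR_m(x_0)\frac{w^m}{m!}=e^{x_0w}\sum_ie^{-\tau i^2/2}\frac{w^i}{i!}
\]
would be a polynomial. This is impossible, since $x_0\ne0$ and the last series has order zero. So $R_j$ has simple real zeros, and its discriminant is positive.

For large $\tau$, the lemma follows from $|Q|\le e^{-\tau/2}$ and $P_j(0)=1$. For $\tau$ in a compact subinterval of $(0,\infty)$, it follows by continuity once $\varepsilon_0$ is small.

For small $\tau$, we use the Hermite limit of \cite{GORZ}. Put
\[
a(x)=\exp\big(f(z_0-1+x)-f(z_0-1)-xf'(z_0-1)\big).
\]
Then $a(x)=e^{-\tau x^2/2}+O(\varepsilon_0)$ for $|x|\le\tau^{-1/2}$. By Cauchy's estimate, for $l\le j$,
\[
(-1)^l\tau^{-l/2}\Delta^la(0)=He_l(0)+O(\varepsilon_0+\sqrt\tau),
\]
where $He_l$ is the monic Hermite polynomial for the weight $e^{-x^2/2}$. Hence, coefficientwise,
\begin{align*}
\tau^{-j/2}\sum_{i=0}^j\binom ji(-1)^ia(i)(1+\sqrt\tau\,Y)^{j-i}
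&=\sum_{l=0}^j\binom jl(-1)^l\tau^{-l/2}\Delta^la(0)Y^{j-l}\\
&=He_j(Y)+O(\varepsilon_0+\sqrt\tau).
\end{align*}
So the discriminant of $\sum_i\binom jia(i)X^i$ is $\tau^{j(j-1)/2}(\operatorname{Disc}He_j+O(\varepsilon_0+\sqrt\tau))$. As $\operatorname{Disc}He_j>0$ and $a(i)=1+O(\tau)$ for $i\le j$, both assertions follow from \eqref{TP}.
\end{proof}

The next proof follows the iteration on nested discs. This device was used for the operator $\LL$ by Xie, Zhang and Zhang \cite{XZZ}. From now on, given $W\in\WW_k$ of degree $D$ and an integer $n$, we put
\[
t=\kappa Dn^{-3/2}.
\]

\begin{lem}\label{model}
For every $\varepsilon>0$ there is $\theta>0$ such that the following hold whenever $n$ is large in terms of $k$ and $\varepsilon$, and $D\le n^2$.
\begin{enumerate}
\item[(a)] In the disc $|z-n|\le\theta n$ we have $WM=e^{f_W}$, where $f_W$ is analytic, real on the real axis, and satisfies $|f_W''+t|\le\varepsilon t$.
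\item[(b)] For integers $m$ in this disc, $Wq(m)>0$, and $\eta_W(m):=\log Wq(m)-f_W(m)$ satisfies
\[
|\eta_W(m)|\le\exp\left(-\tfrac23\nu(m)+C\log^2n\right).
\]
\item[(c)] $Wq$ has a majorant $\Phi$ with $\log\Phi(m)\le\log Wq(m)+CD\log n$ for these $m$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\varepsilon\le\min(\varepsilon_0,1/2)$. Write $W=W_s$, where $W_0$ is the identity and $W_{i+1}=T_{j_i}W_i$. The degree $D_i$ of $W_i$ is at least $2^i$, so $s\le2\log_2n$. Put $\tau_i=\kappa D_in^{-3/2}$ and $\sigma_i=n^{7/8}2^{-i/4}$. For large $n$ and $i\le s$ we have $\sigma_i\ge2k+\tau_i^{-1/2}$.

By \eqref{f0}, we can choose $\theta$ so that $f_0=\log M$ satisfies $|f_0''+\tau_0|\le\varepsilon\tau_0/2$ for $|z-n|\le2\theta n$. Let $\Omega_i$ be the disc about $n$ of radius $2\theta n-2(\sigma_0+\dots+\sigma_{i-1})$. This radius exceeds $\theta n$ for large $n$.

Suppose that $W_iM=e^{f_i}$ and $|f_i''+\tau_i|\le e_i\tau_i$ on $\Omega_i$, with $e_i\le\varepsilon$. Write $j=j_i$. By \eqref{TP} and Lemma \ref{local}, at all points within $\sigma_i$ of $\Omega_{i+1}$ we have $W_{i+1}M=e^{f_{i+1}}$, where
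\begin{equation}\label{rec}
f_{i+1}(z)=2\sum_{l=0}^{j-2}f_i(z+l)+\log p_j(\tau_i)+g(z),\qquad|g(z)|\le1,
\end{equation}
and $g$ is analytic and real on the real axis. Cauchy's estimate gives $|g''|\le2\sigma_i^{-2}$ on $\Omega_{i+1}$. Since $\tau_{i+1}=(2j-2)\tau_i$, we may take
\[
e_{i+1}=e_i+\frac2{\sigma_i^2\tau_{i+1}}=e_i+O(n^{-1/4}2^{-i/2}).
\]
Starting from $e_0=\varepsilon/2$, we get $e_i\le\varepsilon$ for all $i$. This proves (a).

Next suppose that $|\eta_{W_i}|\le E\le e^{-\sqrt n/2}$ at the points $m-1,\dots,m+j-1$, where $m\in\Omega_{i+1}$. Replacing $W_iM$ by $W_iq$ changes the value of $P_j$ in \eqref{TP} by $O(E)$. Before the change, this value is at least $p_j(\tau_i)/2\gg n^{-k^2}$. So $W_{i+1}q(m)>0$ and $|\eta_{W_{i+1}}(m)|\ll n^{k^2}E$. As there are at most $2\log_2n$ steps, (b) follows from \eqref{eta0} by induction.

Finally, $\Phi_0(m)=Ce^{\nu(m)}$ is a majorant of $q$, and \eqref{maj} produces majorants $\Phi_i$ of $W_iq$. Let $\mu_i$ be the maximum of $(\log\Phi_i-f_i)/D_i$ over the integers in $\Omega_i$. Then $\mu_0\ll\log n$ by \eqref{f0}, and $\mu_{i+1}\le\mu_i+O(2^{-i}\log n)$ by \eqref{rec}. Together with (b), this proves (c).
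\end{proof}

\section{Proof of Theorem \ref{thm1}}

Craven and Csordas \cite{CC1} and McNamara and Sagan \cite{MS} observed that a sufficiently strong form of log-concavity is preserved by $\LL$. We need a version that applies to every $T_j$, and that concerns a single index of a sequence whose other terms may have any sign.

Fix $K\ge\max(4,4A^2)$ so large that $|P_j-1|\le1/2$ for all $j\le k$ whenever all arguments have modulus at most $1/K$. Call an index $n\ge1$ \emph{dominant} for $\alpha$ if $\alpha(n)>0$ and some majorant $\Phi$ of $\alpha$ satisfies
\[
\alpha(n)^2\ge K\,\Phi(n-1)\Phi(n+1).
\]

\begin{lem}\label{dom}
Let $j\le k$. If $n,\dots,n+j-2$ are dominant for $\alpha$, then $n$ is dominant for $T_j\alpha$.
\end{lem}

\begin{proof}
The minimum of finitely many majorants is a majorant, so one $\Phi$ serves for all these indices. At each of them $|Q|\le1/K$. By \eqref{TP},
\[
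T_j\alpha(n)\ge\tfrac12\big(\alpha(n)\cdots\alpha(n+j-2)\big)^2>0.
\]
With $\Phi^*$ as in \eqref{maj}, we obtain
\[
T_j\alpha(n)^2\ge\frac{K^{2j-2}}{4A^2}\,\Phi^*(n-1)\Phi^*(n+1)\ge K\,\Phi^*(n-1)\Phi^*(n+1).\qedhere
\]
\end{proof}

\begin{prop}\label{large}
There are constants $n_0$ and $C_0$ such that $n$ is dominant for $Wq$ whenever $n\ge n_0$ and $D\ge C_0n^{3/2}$.
\end{prop}

\begin{proof}
Suppose first that $D\le n^2$. Apply Lemma \ref{model} with $\varepsilon=1/4$, and put $\alpha=Wq$ and $H=\lfloor\theta n\rfloor$. By (a) and (b), $\nabla^2\log\alpha(m)\le-t/2$ for $|m-n|<H$. Choose an affine function $\ell$ so that $g=\log\alpha-\ell$ satisfies $g(n)=0$ and $g(n-1)=g(n+1)$. Then
\[
g(m)\le-\frac t4(m-n)^2\qquad(|m-n|\le H).
\]
Let $\Phi$ be the majorant in (c). The sequence $G=\log\Phi-\ell$ is concave, and $G(n)\ge0$. Since $tH^2\asymp D\sqrt n$, for large $n$ we have
\[
G(n\pm H)\le-\frac{tH^2}4+CD\log n\le-\frac{tH}4 .
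\]
Concavity gives $G(m)\le-t|m-n|/4$ for all $m\ge0$ with $|m-n|\ge H$. Therefore
\[
\Psi(m)=\exp\big(\ell(m)-t|m-n|/4\big)
\]
is a majorant of $\alpha$. It satisfies $\alpha(n)^2=e^{t/2}\Psi(n-1)\Psi(n+1)$, and $e^{t/2}\ge K$ if $C_0$ is large.

For $D>n^2$, we use induction on the number of factors of $W$. Write $W=T_jW'$. If $n_0$ is large, the degree of $W'$ is at least $n^2/(2k)\ge C_0(n+k)^{3/2}$. So $n,\dots,n+j-2$ are dominant for $W'q$, and Lemma \ref{dom} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For large $n$, the inequality $Wq(n)>0$ follows from Lemma \ref{model}(b) if $D\le n^2$, and from Proposition \ref{large} if $D>n^2$. The last assertion follows because $T_2W$ and $T_3W$ belong to $\WW_k$.
\end{proof}

Hutchinson \cite{Hut} proved that a polynomial with positive coefficients is hyperbolic if $c_i^2\ge4c_{i-1}c_{i+1}$ for all $i$. Since $K\ge4$ and the binomial coefficients are log-concave, Proposition \ref{large} also shows that
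\begin{equation}\label{hut}
J^{d,n}_{Wq}\text{ is hyperbolic if }n\ge n_0\text{ and }D\ge C_0(n+d)^{3/2}.
\end{equation}

\section{Two criteria for hyperbolicity}

The first criterion applies when $dt$ is small. Controlling the quantities $X^lJ^{(l)}(X)$ through a differential equation, in combination with Newton interpolation, is an idea that appears in Holland's work \cite{Hol} on the Riemann $\xi$-function. Here it is used to rule out multiple zeros along a deformation.

\begin{lem}\label{ode}
Let $d\ge2$ and $t>0$. Put $\delta=\sqrt{dt}$ and $b=\sqrt{d/t}$, and assume that $\delta\le1/100$. Let $a_0,\dots,a_d>0$ and $\rho_j=a_{j+1}/a_j$. Suppose that $\rho_0=1$ and that
\begin{equation}\label{hyp}
|\Delta\rho_l+t|\le\frac t{100},\qquad|\Delta^i\rho_l|\le i!\,t\,(400b)^{1-i}\quad(i\ge2)
\end{equation}
whenever these differences are defined. Then $J(X)=\sum_j\binom dja_jX^j$ is hyperbolic.
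\end{lem}

\begin{proof}
Note that $tb^2=\delta b=d$ and $|\rho_l-1|\le1.01\delta^2$. We claim that $J$ has no multiple zero in $\mathbb C$.

Let $X\ne0$ and $c_j=\binom dja_jX^j$. Put $y_l=X^lJ^{(l)}(X)=\sum_j(j)_lc_j$, where $(j)_l$ is the falling factorial. We have
\begin{equation}\label{cj}
(j+1)c_{j+1}=X(d-j)\rho_jc_j,
\end{equation}
both sides being read as $0$ for $j=d$. For $l\le j\le d$, Newton's formula gives $(d-j)\rho_j=\sum_{i=0}^{d-l}e_{l,i}(j-l)_i$, where
\[
e_{l,0}=(d-l)\rho_l,\qquad e_{l,i}=(d-l-i)\frac{\Delta^i\rho_l}{i!}-\frac{\Delta^{i-1}\rho_l}{(i-1)!}\quad(i\ge1).
\]
Multiplying \eqref{cj} by $(j)_l$ and summing over $j$, we obtain, for $0\le l\le d-1$,
\begin{equation}\label{yl}
(1+X^{-1})y_{l+1}=e_{l,0}y_l+(e_{l,1}+1)y_{l+1}+\sum_{i=2}^{d-l}e_{l,i}y_{l+i}.
\end{equation}
By \eqref{hyp},
\begin{gather*}
|e_{l,0}|\le1.01d,\qquad|e_{l,1}+1|\le0.03\delta,\qquad|e_{l,2}-t|\le0.02t,\\
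|e_{l,i}|\le1.01t(400b)^{2-i}\quad(i\ge3).
\end{gather*}

Suppose that $y_0=y_1=0$, and note that $y_d\ne0$. If $|1+X^{-1}|\ge3\delta$, choose $p$ to maximize $|y_p|/b^p$. Then $p\ge2$, and \eqref{yl} with $l=p-1$ gives
\[
3d\le(1.01+0.03+1.02+0.01)d .
\]
If $|1+X^{-1}|<3\delta$, choose $p$ to maximize $|y_p|/(4b)^p$. Solving \eqref{yl} with $l=p-2$ for $e_{l,2}y_p$ gives
\[
15.68d\le(1.01+12.12+0.17)d .
\]
Both inequalities are false, so the claim holds.

The hypotheses remain true when $\rho_j$ is replaced by $(1-s)(1-tj)+s\rho_j$ for $0\le s\le1$. The corresponding real polynomials have degree $d$ and simple zeros, so they all have the same number of real zeros. At $s=0$ we get $\sum_j\binom dj(1/t)_j(tX)^j$. Up to reversal and scaling, this is the Laguerre polynomial of degree $d$ with parameter $1/t-d>0$, which has $d$ real zeros.
\end{proof}

\begin{prop}\label{small}
There are constants $c,C>0$ such that $J^{d,n}_{Wq}$ is hyperbolic whenever
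\[
2\le d\le c\sqrt n,\qquad dt\le c,\qquad E:=\exp\left(-\tfrac23\nu(n)+C\log^2n\right)\le(c\,dt)^{d/2}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{model} with a small absolute $\varepsilon$, and define $\delta,b$ as in Lemma \ref{ode}. If $c$ is small, then $n$ is large, $D\le n^2$, and $500b+1\le\theta n$, because $b^2\le dn^{3/2}/\kappa$. Put
\[
\tilde\rho(z)=\exp\big(\Delta f_W(n+z)-\Delta f_W(n)\big).
\]
For $|z|\le500b$ we have $|\tilde\rho'/\tilde\rho+t|\le\varepsilon t$ and $t|z|\le500\delta$. So $|\tilde\rho'+t|\le t/200$ there, if $\varepsilon$ and $c$ are small. Cauchy's estimate on discs of radius $400b$ shows that the numbers $\tilde\rho(j)$ satisfy \eqref{hyp} with the right-hand sides halved.

After rescaling $X$, the ratios $\rho_j$ of the sequence $Wq(n+j)$ satisfy $\rho_0=1$ and $\rho_j=\tilde\rho(j)+O(E)$. The error contributes $O(2^iE)$ to $\Delta^i\rho_l$. So \eqref{hyp} holds provided that $E$ is at most a small constant times $\delta\,i!\,(800b)^{-i}$ for $1\le i\le d-1$. This expression decreases with $i$. At $i=d-1$ it is at least $\delta^d(800e)^{1-d}$, because $(d-1)!\ge(d/e)^{d-1}$. Hence the hypothesis on $E$ suffices when $c$ is small.
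\end{proof}

The second criterion compares the sequence with the coefficients of a theta function. The accuracy it requires does not depend on $d$.

\begin{lem}\label{theta}
There is an absolute constant $\varepsilon_1>0$ with the following property. Let $0<\tau\le\varepsilon_1$. Let $F$ be entire and real on the real axis, with $|F''+\tau|\le\varepsilon_1\tau$ for $|\Im z|\le30/\tau$. Let $\beta_j$, $j\in\mathbb Z$, be real numbers with $|\beta_je^{-F(j)}-1|\le e^{-30/\tau}$. Then $\sum_{j=0}^d\binom dj\beta_jX^j$ is hyperbolic for every $d$.
\end{lem}

\begin{proof}
Write $\varepsilon=\varepsilon_1$. We first show that the zeros of the Laurent series $B(X)=\sum_{j\in\mathbb Z}\beta_jX^j$ are negative.

For $|\Im w|\le5\pi$, the map $z\mapsto z+(F'(z)+w)/\tau$ is a contraction of the strip $|\Im z|\le30/\tau$ into itself. Its fixed point $z(w)$ is analytic in $w$ and satisfies
\[
F'(z(w))=-w,\qquad z'(w)=\frac{1+O(\varepsilon)}\tau,\qquad\Im z(w)=(1+O(\varepsilon))\frac{\Im w}\tau .
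\]
Put $S(w)=F(z(w))+wz(w)$, so that $S'(w)=z(w)$. At $z=z(w)+x$ with $x$ real,
\[
F(z)+wz=S(w)-\tfrac12\tau x^2(1+O(\varepsilon)).
\]
Moving the contour to this line, we find that
\begin{equation}\label{saddle}
I(w):=\int_{\mathbb R}e^{F(x)+wx}\,dx=\sqrt{2\pi/\tau}\;e^{S(w)}(1+O(\varepsilon)).
\end{equation}
The integral of the modulus of the integrand along that line is $O(|I(w)|)$.

Let $s=\sigma+iy$ with $0\le y\le4$. Integrate $e^{F(z)+sz}/(e^{2\pi iz}-1)$ along the horizontal lines through $z(s+2\pi i)$ and $z(s-4\pi i)$. These lie above and below the real axis, at distance at least $1$ from it. Splitting off the first term of the geometric series on each line, we obtain
\begin{equation}\label{poisson}
\sum_{j\in\mathbb Z}e^{F(j)+js}=I(s)+I(s-2\pi i)+O\big(|I(s+2\pi i)|+|I(s-4\pi i)|\big).
\end{equation}
The function $V(y)=\Re S(\sigma+iy)$ is even, and $V'(y)=-(1+O(\varepsilon))y/\tau$. So the error in \eqref{poisson} is $O(e^{-1/\tau}|I(s)|)$. Replacing $e^{F(j)}$ by $\beta_j$ changes the sum by at most
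\[
e^{-30/\tau}\sum_je^{F(j)+j\sigma}\ll e^{-30/\tau}I(\sigma)\ll e^{-1/\tau}|I(s)|,
\]
where we used \eqref{poisson} at $y=0$ and $V(0)-V(y)\le16/\tau$. With $\Theta(s)=S(s-2\pi i)-S(s)$, we conclude that
\begin{equation}\label{two}
\sqrt{\tau/2\pi}\;e^{-S(s)}B(e^s)=1+O(\varepsilon)+e^{\Theta(s)}(1+O(\varepsilon)).
\end{equation}
Here $\Theta'(s)=-(2\pi i/\tau)(1+O(\varepsilon))$, and $\Re\Theta=0$ on the line $y=\pi$.

Suppose that $B(e^{s_0})=0$ with $0\le\Im s_0\le\pi$. Then $e^{\Theta(s_0)}=-1+O(\varepsilon)$, and hence $\Im s_0=\pi+O(\varepsilon\tau)$. On the disc $|s-s_0|\le\tau/2$, the right side of \eqref{two} is $1-e^{-2\pi i(s-s_0)/\tau}+O(\varepsilon)$. By Rouch\'e's theorem, $s_0$ is the only zero in this disc. Its reflection in the line $y=\pi$ is also a zero and lies in the disc, so $\Im s_0=\pi$. As $B$ has real coefficients, all its zeros are negative.

Since $\log|B(X)|\le O_F(1+\log^2|X|)$, Hadamard's factorization at $0$ and at $\infty$ gives
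\[
B(X)=cX^m\prod_i(1+u_iX)\prod_i(1+v_i/X),
\]
with summable sequences $u_i,v_i>0$. By Malo's theorem (see \cite{CC2}), the coefficientwise product of two real polynomials with only nonpositive zeros has only real zeros. Apply it to $X^h(1+X)^d$ and $X^hB_0(X)$, where $B_0$ is a partial product of $B$ and $h$ is large. The coefficients of $B_0$ tend to those of $B$, and Hurwitz's theorem completes the proof.
\end{proof}

\begin{prop}\label{middle}
There is a constant $K_1$ such that $J^{d,n}_{Wq}$ is hyperbolic whenever $d\ge2$ and $K_1d\le n\le D/K_1$.
\end{prop}

\begin{proof}
Taking $K_1$ large makes $n$ large. By \eqref{hut}, we may assume that $D<C_0(2n)^{3/2}$. Then $D\le n^2$ and $\kappa K_1n^{-1/2}\le t\le C_1$, for a constant $C_1\ge1$ independent of $K_1$. Put $\tau=\min(t,\varepsilon_1)$, so that
\[
\tau\ge\varepsilon_1t/C_1\gg K_1n^{-1/2}.
\]
Apply Lemma \ref{model} with $\varepsilon=\varepsilon_1^2/(4C_1)$, and put $R=\theta n/4$. The function $h(z)=f_W''(n+z)+t$ satisfies $|h|\le\varepsilon_1\tau/4$ for $|z|\le4R$.

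We approximate $h$ by a periodic function. The Taylor coefficients of $\arcsin y$ are nonnegative and have sum $\pi/2$. Hence
\[
h(R\arcsin y)=\sum_{l\ge0}h_ly^l,\qquad\sum_l|h_l|\le\frac{\varepsilon_1\tau}4\sum_{l\ge0}\Big(\frac\pi8\Big)^l\le\frac{\varepsilon_1\tau}2 .
\]
Let $H(z)=\sum_{l\le n}h_l\sin^l(z/R)$. For $|\Im z|\le30/\tau$ and $l\le n$,
\[
|\sin(z/R)|^l\le\exp\left(\frac{450n}{\tau^2R^2}\right)=\exp\big(O(K_1^{-2})\big)\le2 .
\]
So $|H|\le\varepsilon_1\tau$ in this strip. Since $d\le R/3$ for large $K_1$, we also have $|H-h|\le3^{-n}$ on $[0,d]$.

Define $F$ by $F''=H-\tau$, $F(0)=f_W(n)$ and $F'(0)=f_W'(n)$. For $0\le x\le d$,
\[
f_W(n+x)=F(x)-\tfrac12(t-\tau)x^2+O(n^23^{-n}).
\]
Put $\beta_j=Wq(n+j)e^{(t-\tau)j^2/2}$ for $0\le j\le d$, and $\beta_j=e^{F(j)}$ otherwise. As $\frac23\nu(n)>1.2\sqrt n$, Lemma \ref{model}(b) gives
\[
|\beta_je^{-F(j)}-1|\le e^{-\sqrt n}\le e^{-30/\tau}
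\]
for large $K_1$. By Lemma \ref{theta}, $\sum_j\binom dj\beta_jX^j$ is hyperbolic. By Laguerre's theorem, so is $J^{d,n}_{Wq}$.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}

Throughout this section we put $y=\nu(n)/d$. Since $\sqrt n=\frac{\sqrt3}\pi\nu(n)+O(1)$, we have to locate the threshold at $y=\frac34(\Lambda+3\log\Lambda)+O(1)$. Note that
\begin{equation}\label{dt}
dt\asymp\frac D{d^2y^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $y\ge y_1:=\frac34(\Lambda+3\log\Lambda)+C_2$, with $C_2$ large. Then $\sqrt n/d$ is as large as we please. If $n\le D/K_1$, Proposition \ref{middle} applies.

Otherwise $dt<\kappa K_1d/\sqrt n$, so the first two conditions of Proposition \ref{small} hold. By \eqref{dt}, $dt\gg e^{-\Lambda}y^{-3}$. Also $\log^2n\ll d+\log^2y$. So the third condition holds provided that
\begin{equation}\label{need}
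\frac43y-3\log y-\frac{C_3\log^2y}d\ge\Lambda+C_3,
\end{equation}
where $C_3$ does not depend on $C_2$. The left side increases for $y\ge y_1$. We have $y_1\le(3+C_2)\Lambda$ and $\log^2\Lambda\ll d$, so its value at $y_1$ is at least
\[
\Lambda+\tfrac43C_2-O\big(\log^2(3+C_2)\big).
\]
Thus \eqref{need} holds for large $C_2$. This proves the first assertion.

Now let $D\ge C_4d^2$, with $C_4$ large. Then $\Lambda\le\log4$, so $J^{d,n}_{Wq}$ is hyperbolic for $n\ge C_5d^2$, where $C_5$ does not depend on $C_4$. Let $n_0\le n<C_5d^2$. Then $n\le D/K_1$, and Proposition \ref{middle} applies if $n\ge K_1d$. If $n<K_1d$, then
\[
C_0(n+d)^{3/2}\le C_0(K_1+1)^{3/2}d^2\le D,
\]
and \eqref{hut} applies. Hence $N(W,d)\le n_0$.
\end{proof}

For the lower bound, we show that the oscillation in \eqref{eta0} survives the iteration, and that it is too large to be compatible with real zeros.

\begin{proof}[Proof of Theorem \ref{thm3}]
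The upper bound is Theorem \ref{thm2} with $k=3$. Let $C_6$ be a large constant. The lower bound is trivial for bounded $\Lambda$, so we may assume that $\Lambda$ is large in terms of $C_6$. Then $d$ is large and $r\le2\log_2d$. Choose $n$ with
\begin{equation}\label{choice}
\left|y-\tfrac34(\Lambda+3\log\Lambda)+C_6\right|\le1 .
\end{equation}
Suppose that $J^{d,m}_{\LL^rq}$ is hyperbolic for all $m\ge n$. It suffices to derive a contradiction. Implied constants below do not depend on $C_6$.

We have $\Lambda/2\le y\le\Lambda$. Put $\delta=\sqrt{dt}$ and $b=\sqrt{d/t}$. By \eqref{dt},
\begin{equation}\label{delta}
\delta^2\asymp e^{-\Lambda}\Lambda^{-3},
\end{equation}
so $\delta$ is small and $b=d/\delta\ge3d$. Also $b\ll ny^{-1/2}$. Therefore Lemma \ref{model}, with $\varepsilon=1/2$, applies to $\LL^i$ for every $i\le r$ on the disc $|z-n|\le2b$. Write $f_i$ and $\eta_i$ for the resulting functions.

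\medskip\noindent\emph{Step 1: the oscillation survives.}
By \eqref{eta0}, there is $\gamma\gg e^{-2\nu(n)/3}$ such that on $[n,n+3d]$ we have $\eta_0(m)\ge\gamma$ for $m\equiv0\pmod3$ and $\eta_0(m)\le-\gamma$ for $m\equiv2\pmod3$. So $\eta_0$ takes values of alternating sign and of modulus at least $\gamma$ at $2d$ points of this interval.

For $i<r$, with $u=-\nabla^2f_i(m)>0$, the definition of $\LL$ gives
\[
\eta_{i+1}(m)=2\eta_i(m)+\log\frac{1-e^{-u+\nabla^2\eta_i(m)}}{1-e^{-u}} .
\]
Hence $\eta_{i+1}\ge2\eta_i$ at a local maximum of $\eta_i$, and $\eta_{i+1}\le2\eta_i$ at a local minimum.

Given alternation points for $\eta_i$, discard the first and the last. Each remaining point lies in a maximal run of consecutive integers on which $\eta_i$ has constant sign, and these runs are disjoint. Move each point to a maximum of $|\eta_i|$ on its run. The new points are local extrema of $\eta_i$, so they are alternation points for $\eta_{i+1}$, again with modulus at least $\gamma$. Since $2d-2r\ge d+1$, there are integers $m_0<\dots<m_d$ in $[n,n+3d]$ at which $\eta_r$ alternates in sign with $|\eta_r|\ge\gamma$.

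\medskip\noindent\emph{Step 2: a large difference.}
Put
\[
v(z)=\exp\big(f_r(z)-f_r(n)-(z-n)f_r'(n)\big),\qquad a(m)=v(m)e^{\eta_r(m)}.
\]
Then $|\log v(z)|\le t|z-n|^2$. In particular, $e^{-d}\le v\le e^d$ on $[n,n+3d]$. The sequence $a-v$ alternates in sign at $m_0,\dots,m_d$, with modulus at least $\gamma e^{-d}/2$. So its divided difference at these nodes has modulus at least $\gamma e^{-d}(3d)^{-d}/2$.

A divided difference at integer nodes is a convex combination of those at consecutive integers in the same range, as one sees by inserting the missing nodes one at a time. Hence, for some $m\in[n,n+2d]$,
\begin{equation}\label{lower}
|\Delta^d(a-v)(m)|\ge\tfrac12\,d!\,\gamma e^{-d}(3d)^{-d}\ge\tfrac12\gamma(3e^2)^{-d}.
\end{equation}

\medskip\noindent\emph{Step 3: real zeros force small differences.}
Cauchy's estimate on discs of radius $b$ gives
\[
|\Delta^dv(m)|\le d!\,b^{-d}e^{4tb^2}\le(e^4\delta)^d .
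\]
The sequence $a$ differs from $\LL^rq$ by a geometric factor. So by our assumption,
\[
\sum_{j=0}^d\binom dja(m+j)X^j=a(m)\prod_{i=1}^d(1+\xi_iX)
\]
with real $\xi_i$. Put $\rho=a(m+1)/a(m)$ and $\rho'=a(m+2)/a(m+1)$. By Lemma \ref{model}, $\rho=1+O(dt)$ and $\rho-\rho'=O(t)$. Comparing the coefficients of $X$ and $X^2$, we get
\[
\frac1d\sum_{i=1}^d(1-\xi_i)^2=(\rho-1)^2+(d-1)\rho(\rho-\rho')\ll\delta^2 .
\]
Setting $X=-1$ and using the inequality between the arithmetic and geometric means, we obtain
\[
|\Delta^da(m)|=a(m)\prod_{i=1}^d|1-\xi_i|\le(C\delta)^d .
\]

Combining these two bounds with \eqref{lower} yields $e^{-2\nu(n)/3}\le(C'\delta)^d$ for an absolute constant $C'$. By \eqref{delta}, this means that
\[
y\ge\tfrac34(\Lambda+3\log\Lambda)-O(1),
\]
which contradicts \eqref{choice} when $C_6$ is large.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{thm1} uses only \eqref{f0} and the fact that the relative error in \eqref{eta0} is $O(e^{-c\sqrt n})$. The first term of Rademacher's series for $p(n)$ has the same properties, with other constants. So Theorem \ref{thm1} holds for $p(n)$ as well. In particular, for each $j$ the positivity threshold of $T_j^rp$ is bounded in $r$, in contrast with the growth suggested by the data in \cite{Wag}.

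Two questions are left open. First, we have not computed $n_k$, so the numerical thresholds in \eqref{DJ} and in \cite{MZZ} are not recovered here. It would be of interest to find the least admissible $n_3$, and the growth of the least $n_k$ as $k\to\infty$. Second, the bound in Theorem \ref{thm2} is proved to be sharp only for $W=\LL^r$, because Step 1 above relies on a maximum principle special to $\LL$. We do not know whether the formula of Theorem \ref{thm3} holds for every $W\in\WW_k$.

\end{document}
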